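\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{thA}{Theorem 2.3}
\newtheorem*{thB}{Theorem 3.1}
\newtheorem*{thC}{Theorem 5.5}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Finite $p$-groups with boundedly many outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
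Every finite nonabelian $p$-group is now known to have a non-inner automorphism of order $p$. This paper studies how many non-inner automorphisms it must have. For every odd prime $p$, we prove that every finite $p$-group is a retract of a finite $p$-group $G$ with $|\Out(G)|\le p^{46}$. Hence neither the number of generators nor the derived length of a finite $p$-group is bounded in terms of $|\Out(G)|$. We also construct, for odd $p$ and every $j\ge 2$, a finite nonabelian $p$-group $G$ in which every automorphism fixing $G^p\gamma_j(G)$ elementwise is inner. This disproves a conjecture of Schmid for all odd primes.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $p$ be a prime and let $G$ be a finite nonabelian $p$-group. Gasch\"utz \cite{Ga} proved that $p$ divides $|\Out(G)|$, and Berkovich conjectured that $G$ even has a non-inner automorphism of order $p$. Liebeck \cite{Li} proved this for odd order groups of class $2$. Deaconescu and Silberberg \cite{DS} reduced the conjecture to groups with $C_G(Z(\Phi(G)))=\Phi(G)$. Abdollahi \cite{A10} settled the case in which $G/Z(G)$ is powerful. Komma \cite{Ko} settled coclass $4$ and $5$ for $p\ge5$, with automorphisms that fix $G^p\gamma_3(G)$ or $G^p\gamma_4(G)$ elementwise. Recently K{\i}zmaz \cite{Ki} proved the conjecture in general.

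Once existence is known, one can ask how many non-inner automorphisms there must be. The proofs in \cite{A10,Ko} count derivations, and their counts improve as the number of generators $d(G)$ grows. This suggests the following quantitative form of the theorems of Gasch\"utz and K{\i}zmaz.

\begin{question}
For finite $p$-groups $G$ with $p$ fixed, does $|\Out(G)|$ tend to infinity with $d(G)$?
\end{question}

Large order alone is not enough. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} disproved the conjecture that $|G|$ divides $|\Aut(G)|$ by means of an infinite family in which $|\Out(G)|$ is bounded, and Gan, Omirov and Ruan \cite{GOR} developed this method further. The family in \cite{GJ} consists of quotients of one $p$-adic analytic group, so its rank is bounded. Bryant and Kov\'acs \cite{BK} showed that, for any $d(G)\ge 2$, the group induced by $\Aut(G)$ on $G/\Phi(G)$ can be prescribed. Their theorem does not bound the kernel of this action.

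This paper has two aims. The first concerns automorphisms that fix a large subgroup elementwise. They give a positive answer to the question unless $G$ is very large, in the case left by the reduction of \cite{DS}.

\begin{thA}
Let $G$ be a nonabelian group of order $p^m$ with $C_G(\Phi(G))\le\Phi(G)$. Then $\Out(G)$ has an elementary abelian subgroup of order at least $p^{d(G)-1}/m$ whose nontrivial elements are represented by automorphisms of order $p$ fixing $\Phi(G)$ elementwise. If the class of $G$ is less than $p$, then this subgroup has order at least $p^{d(G)-1}$.
\end{thA}

In general such automorphisms need not exist, even if $\Phi(G)$ is replaced by a smaller subgroup of the kind used in \cite{Ko}.

\begin{thB}
Let $p$ be an odd prime and let $d,j\ge2$. There is a finite nonabelian $d$-generator $p$-group $G$ such that the following hold for $N=G^p\gamma_j(G)$:
\begin{itemize}
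\item[$(i)$] $Z(N)$ is a free $\mathbb F_p[G/N]$-module of rank one.
\item[$(ii)$] Every automorphism of $G$ fixing $N$ elementwise is inner.
\end{itemize}
\end{thB}

Schmid \cite{Sc} conjectured that $Z(\Phi(G))$ is never cohomologically trivial over $G/\Phi(G)$. Abdollahi \cite{A11} found counterexamples for $p=2$; see also \cite{Gh} on the corresponding question for automorphisms of order $p$. The case $j=2$ of Theorem \ref{th:3.1} gives counterexamples for every odd prime.

The second and main aim is to answer the question above for odd $p$. The answer is negative, and in fact no subgroup or quotient of $G$ can force $\Out(G)$ to be large.

\begin{thC}
Let $p$ be an odd prime and let $T$ be a nontrivial finite $p$-group. Then there is a finite $p$-group $G=C\rtimes T$ with $d(C)\le4$, $|Z(G)|=p^3$ and
\[
|\Out(G)|\le p^{46}.
\]
\end{thC}

Thus, among the $p$-groups with a prescribed quotient, the lower bound of Gasch\"utz is correct up to the value of an absolute exponent. We have not tried to optimize the exponent $46$, and the case $p=2$ is left open.

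The paper is organized as follows. Section $2$ recalls the connection between derivations and automorphisms and proves Theorem \ref{th:2.3}. Section $3$ proves Theorem \ref{th:3.1}. In Section $4$ we let $T$ act on a finite local ring with two generators, and we bound a cohomology group independently of $T$. Section $5$ uses this ring to prove Theorem \ref{th:5.5}.

Throughout, $k=\mathbb F_p$, and dimensions and ranks of bilinear forms are taken over $k$. Modules are left modules, written additively. For a module $M$ over a group $H$, we write $M^H$ for the fixed points, and $M^*$ denotes the dual of a $k$-space $M$. As usual, $\gamma_j(G)$ is the $j$-th term of the lower central series, $G'=\gamma_2(G)$, and $\Omega_1(G)$ is generated by the elements of order $p$.

\section{Derivations and the Frattini subgroup}
A derivation from $H$ to an $H$-module $M$ is a map $\delta$ with $\delta(gh)=\delta(g)+g\delta(h)$. It is determined by its values on a generating set. The derivations form the group $Z^1(H,M)$, and $H^1(H,M)$ is its quotient by the principal derivations. We use two standard facts (see \cite[Satz I.4.4]{Hu} and \cite[III.6]{Br}).

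\begin{prop}\label{P:2.1}
Let $M$ and $N$ be normal subgroups of $G$ with $M\le Z(N)$. Sending $\delta$ to the map $g\mapsto\delta(gN)g$ gives an isomorphism from $Z^1(G/N,M)$ onto the group of automorphisms of $G$ fixing $N$ and $G/M$ elementwise. The principal derivations correspond to the conjugations by elements of $M$.
\end{prop}

\begin{lemma}[Shapiro]\label{L:2.2}
Let $C$ be a normal subgroup of a finite group $H$. Suppose that the $H$-module $M$ is a direct sum of $C$-submodules permuted regularly by $H/C$, and let $M_1$ be one of them. Then $H^1(H,M)\cong H^1(C,M_1)$. In particular, $H^1(H,kH)=0$.
\end{lemma}

The next proof uses the height bound for determinantal ideals \cite{EN}: if $h\ge z$, then the ideal of $z\times z$ minors of a $z\times h$ matrix over a Noetherian ring is either the unit ideal or has height at most $h-z+1$. The count with $p$-th powers follows Kunz \cite{Ku}. The difference $\dim H^1-\dim H^0$ is also the key quantity in \cite{Ki}.

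\begin{theorem}\label{th:2.3}
Let $G$ be a nonabelian group of order $p^m$ with $C_G(\Phi(G))\le\Phi(G)$. Then $\Out(G)$ has an elementary abelian subgroup of order at least $p^{d(G)-1}/m$ whose nontrivial elements are represented by automorphisms of order $p$ fixing $\Phi(G)$ elementwise. If the class of $G$ is less than $p$, then this subgroup has order at least $p^{d(G)-1}$.
\end{theorem}

\begin{proof}
Put $d=d(G)$, $Q=G/\Phi(G)$, $Z=Z(\Phi(G))$ and $E=\Omega_1(Z)$. Since $C_G(\Phi(G))=Z$, Proposition \ref{P:2.1} embeds $H^1(Q,Z)$ in $\Out(G)$. The required subgroup will be the image of $H^1(Q,E)$ in $H^1(Q,Z)$. Let $p^s$ be its order, and put $z=\dim E^Q$ and $h=\dim H^1(Q,E)$.

The exact sequence $0\to E\to Z\to pZ\to0$ shows that the kernel of $H^1(Q,E)\to H^1(Q,Z)$ is isomorphic to $(pZ)^Q/p(Z^Q)$. Its order is at most $|Z^Q:p(Z^Q)|=p^z$. Hence $h\le z+s$.

A minimal presentation of the nonzero $kQ$-module $M=E^*$ has $z$ generators and $h$ relations. Write $kQ=\Sigma/I$, where $\Sigma=k[[x_1,\dots,x_d]]$ and $I=(x_1^p,\dots,x_d^p)$. Lifting the relation matrix to $\Sigma$ gives a $\Sigma$-module $\widehat M$ with $\widehat M/I\widehat M=M$. Let $e$ be the Krull dimension of $\widehat M$. If $h<z$, then $e=d$. Otherwise the support of $\widehat M$ is defined by the $z\times z$ minors, so $e\ge d-(h-z+1)$. In both cases
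\begin{equation}\label{eq:2.3.1}
e\ge d-1-s.
\end{equation}

Choose a prime $\mathfrak p$ in the support of $\widehat M$ such that $D=\Sigma/\mathfrak p$ has dimension $e$. The domain $D$ is finite over a power series ring in $e$ variables over $k$, so it is finite of rank $p^e$ over its subring $D_0$ of $p$-th powers. Therefore $\widehat M/\mathfrak p\widehat M$ has rank at least $p^e$ over $D_0$. By Nakayama's lemma it is generated over $D_0$ by $\dim\widehat M/(\mathfrak p+I)\widehat M\le\dim M$ elements. Thus $p^e\le\dim M\le m$, and \eqref{eq:2.3.1} gives $p^s\ge p^{d-1}/m$.

Finally, let the class of $G$ be less than $p$, and let $\mathfrak n$ be the maximal ideal of $\Sigma$. Then $\mathfrak n^{p-1}M=0$, so $\mathfrak n^{p-1}\widehat M\subseteq I\widehat M\subseteq\mathfrak n^p\widehat M$. By Nakayama's lemma $\mathfrak n^{p-1}\widehat M=0$. Hence $e=0$ and $s\ge d-1$.
\end{proof}

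\section{Finite $p$-groups having no non-inner automorphism fixing $G^p\gamma_j(G)$}

\begin{theorem}\label{th:3.1}
Let $p$ be an odd prime and let $d,j\ge2$. There is a finite nonabelian $d$-generator $p$-group $G$ such that the following hold for $N=G^p\gamma_j(G)$:
\begin{itemize}
\item[$(i)$] $Z(N)$ is a free $\mathbb F_p[G/N]$-module of rank one.
\item[$(ii)$] Every automorphism of $G$ fixing $N$ elementwise is inner.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F$ be a free group of rank $d$, and put $F_0=F^p\gamma_j(F)$ and $T=F/F_0$. Then $T$ is a finite $p$-group of order $q\ge p^2$. The relation module $V=F_0/F_0'F_0^p$ embeds in $(kT)^d$ with codimension $q-1$, the quotient being the augmentation ideal (reduce \cite[II.5.4]{Br} modulo $p$). In particular, $\dim V=q(d-1)+1$ and $\dim V^T\le d$.

For an alternating form $\beta$ on a $kT$-module, call $\sum_{\tau\in T}\tau\beta$ its trace. Regard the elements of $(kT)^d$ as $d$-tuples of functions $T\to k$. The trace of the form $v_1(1)w_2(1)-v_2(1)w_1(1)$ has rank $2q$ on $(kT)^d$, so its restriction to $V$ has rank at least $2q-2(q-1)>0$. Hence the forms of trace zero make up a proportion at most $1/p$ of the alternating forms on $V$. The forms whose radical contains a nonzero vector of $V^T$ make up a proportion at most $p^{d-q(d-1)}\le1/p$. As $p>2$, there is an alternating form $\beta$ on $V$ of neither kind.

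Every nonzero left ideal of $kT$ contains $\sum_\tau\tau$, so $kT\beta\cong kT$. The common radical of the forms in $kT\beta$ is a submodule of $V$ without nonzero fixed points, so it is zero.

Since $p$ is odd, the derived subgroup of $F_0/\gamma_3(F_0)F_0^p$ is isomorphic to $\Lambda^2V$ as a $T$-module. Let $F_1\unlhd F$ be the preimage of the annihilator of $kT\beta$ in $\Lambda^2V$, and put $G=F/F_1$. Then $N=F_0/F_1$, $N/N'=V$, and $N'\cong(kT\beta)^*\cong kT$. As the common radical is zero, $Z(N)=N'$. This proves $(i)$.

By $(i)$, $T$ acts faithfully on $Z(N)$, so $C_G(N)=Z(N)$. An automorphism fixing $N$ elementwise also fixes $G/C_G(N)$ elementwise. It is therefore inner by Proposition \ref{P:2.1} and Lemma \ref{L:2.2}.
\end{proof}

\section{A local ring and its special linear group}
From now on $p$ is odd and $T$ is an arbitrary finite $p$-group of order $q>1$. Put $O=k[[t]]$. We use the following theorem of Leedham-Green and Weiss, whose proof appears in \cite{Ca}.

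\begin{theorem}\label{th:4.1}
Every finite $p$-group embeds in the Nottingham group, that is, in the group $t+t^2O$ under substitution.
\end{theorem}

Thus we regard the elements $\tau\in T$ as power series $\tau(t)$, with $(\sigma\tau)(t)=\sigma(\tau(t))$. Let $\tilde O$ be the ring of all functions $T\to O$. It contains $O$ as the constant functions, and $T$ acts on it by the $O$-algebra automorphisms
\[
(\sigma f)(\tau)=f(\sigma^{-1}\tau).
\]
Note that this action fixes $t$. Define $X\in\tilde O$ by $X(\tau)=\tau(t)$, and put $S=O[X]$.

\begin{lemma}\label{L:4.2}
\begin{itemize}
\item[$(i)$] $S$ is a local ring with maximal ideal $(t,X)$ and residue field $k$, and $t^c\tilde O\subseteq S$ for some $c\ge1$.
\item[$(ii)$] $S$ is $T$-invariant.
\item[$(iii)$] At most $p$ elements of $\tilde O/S$ are annihilated by both $t$ and $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The $q$ values of $X$ are distinct and lie in $tO$. Hence $S\cong O[Y]/\big(\prod_\tau(Y-\tau(t))\big)$. So $S$ has the $O$-basis $1,X,\dots,X^{q-1}$, and $S/tS\cong k[Y]/(Y^q)$. As $\tilde O$ also has rank $q$ over $O$, we obtain $(i)$. In particular, $S$ is closed in the $t$-adic topology. The function $\sigma X$ is the power series $\sigma^{-1}$ evaluated at $X$, so it lies in $S$. This gives $(ii)$.

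For $(iii)$, let $f\in\tilde O$ satisfy $tf,Xf\in S$, and write $tf=\sum_{i<q}a_iX^i$ with $a_i\in O$. Since $X(tf)\in tS$, we have $a_i\in tO$ for $i<q-1$. Thus $f\in S+k\,t^{-1}X^{q-1}$.
\end{proof}

Fix $c$ as in Lemma \ref{L:4.2}, and put
\[
n=4c+2q+3,\qquad A=O/t^nO,\qquad \tilde A=\tilde O/t^n\tilde O,\qquad R=S/t^n\tilde O.
\]
Then $\tilde A$ is the ring of functions $T\to A$. Its subring $R$ is $T$-invariant and local, with maximal ideal $\m=(t,X)$. It contains $t^c\tilde A$ and the constant functions $A$, and $\tilde A/R=\tilde O/S$.

Let $K$ be the group of matrices in $\SL_2(R)$ that are upper unitriangular modulo $\m$. Every element of $K$ is uniquely a product $l(m)h(w)u(r)$ with $m\in\m$, $w\in1+\m$ and $r\in R$, where
\[
l(m)=\begin{pmatrix}1&0\\m&1\end{pmatrix},\qquad
h(w)=\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix},\qquad
u(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix}.
\]
So $K$ is a $p$-group, and
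\begin{equation}\label{eq:conj}
h(w)u(r)h(w)^{-1}=u(w^2r),\qquad h(w)^{-1}l(m)h(w)=l(w^2m).
\end{equation}
Let $V=R^2$ be the module of columns, with standard basis $e_1,e_2$, and put $V_1=Re_1+\m e_2$. The group $T$ acts entrywise on $K$ and on $V$, so $\Gamma=K\rtimes T$ acts on $V$.

\begin{lemma}\label{L:4.3}
\begin{itemize}
\item[$(i)$] $K$ is generated by $u(1)$, $l(t)$ and $l(X)$.
\item[$(ii)$] $[V,K]=V_1$, and the $K$-orbit of $e_2$ is $e_2+V_1$. This orbit spans $V$.
\item[$(iii)$] $\Gamma$ acts faithfully on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $1+\m$ is the square of an element of $1+\m$. So $K'$ contains $u(\m)$ and $l(\m^2)$ by \eqref{eq:conj}. For $w=1+m$ we have $u(1)l(m)=l(m/w)h(w)u(1/w)$. Since $m-m/w\in\m^2$ and $1-1/w\in\m$, it follows that $h(w)\in K'$. Now $R=k+\m$ and $\m=kt+kX+\m^2$, so the three given elements generate $K$ modulo $K'$. This proves $(i)$.

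The group $K$ acts trivially on $V/V_1$, which has order $p$, and we have $(u(r)-1)e_2=re_1$ and $(l(m)-1)e_1=me_2$. Every vector of $e_2+V_1$ is the second column of an upper triangular element of $K$. This proves $(ii)$. For $(iii)$, note that $T$ fixes $e_1$ and $e_2$. Hence the kernel of the action lies in $T$, and $T$ acts faithfully on $t^c\tilde A\subseteq R$.
\end{proof}

\begin{lemma}\label{L:4.4}
Let $K$ act on $M=A^2$ through the homomorphism $R\to A$, $r\mapsto r(1)$. Then $|H^1(K,M)|\le p^{23}$.
\end{lemma}

\begin{proof}
Let $M_i$ be the kernel of $t^i$ on $M$, and put $h_0=h(1+t)$. The matrix $h_0-1$ is $t$ times an invertible matrix. So evaluation at $h_0$ defines a homomorphism from $H^1(K,M)$ to the group $M/tM$ of order $p^2$, and every class in its kernel contains a derivation $\delta$ with $\delta(h_0)=0$. We show that such a $\delta$ takes its values in $M_5$.

As $h(w)$ commutes with $h_0$, we have $(h_0-1)\delta(h(w))=0$, so $\delta(h(w))\in M_1$. Thus the induced derivation $\bar\delta:K\to M/M_1$ vanishes on all the $h(w)$. Write $\bar\delta(u(r))=\phi(r)e_1+\psi(r)e_2$. The derivation rule shows that $\psi$ is additive and that
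\[
\phi(r+s)=\phi(r)+\phi(s)+r\psi(s).
\]
Hence $r\psi(s)=s\psi(r)$, and so $\chi(r)=\phi(r)-\frac12r\psi(r)$ is additive. By \eqref{eq:conj},
\[
\chi(w^2r)=w\chi(r),\qquad \psi(w^2r)=w^{-1}\psi(r)\qquad(w\in1+\m).
\]
Apply this with $w^2=1+t$ and with $w^2=1-t$, and add. We find that $\chi(r)$ and $\psi(r)$ are annihilated, respectively, by
\begin{align*}
(1+t)^{1/2}+(1-t)^{1/2}-2&=-\tfrac14t^2+\cdots,\\
(1+t)^{-1/2}+(1-t)^{-1/2}-2&=\tfrac34t^2+\tfrac{35}{64}t^4+\cdots.
\end{align*}
For every odd $p$, both series divide $t^4$ in $O$. Therefore $t^4\bar\delta(u(r))=0$. Interchanging the two coordinates and replacing $h(w)$ by $h(w)^{-1}$, the same argument gives $t^4\bar\delta(l(m))=0$ for $m\in\m$. So $\delta(K)\subseteq M_5$.

We have $|M_5|=p^{10}$, so $|Z^1(K,M_5)|\le p^{30}$ by Lemma \ref{L:4.3} $(i)$. Since $M^K=kt^{n-1}e_1$, there are $p^9$ principal derivations $K\to M_5$. Hence $|H^1(K,M)|\le p^2p^{21}$.
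\end{proof}

\begin{prop}\label{P:4.5}
We have $|H^1(\Gamma,V)|\le p^{24}$.
\end{prop}

\begin{proof}
The inclusion $V\subseteq\tilde A^2$ gives an exact sequence
\[
\big((\tilde A/R)^2\big)^\Gamma\longrightarrow H^1(\Gamma,V)\longrightarrow H^1(\Gamma,\tilde A^2).
\]
The module $\tilde A^2$ is a direct sum of $q$ copies of $A^2$, which are $K$-invariant and are permuted regularly by $T$. So the last group has order at most $p^{23}$ by Lemmas \ref{L:2.2} and \ref{L:4.4}. If a vector $(x_1,x_2)$ of $(\tilde A/R)^2$ is fixed by $u(1)$, $l(t)$ and $l(X)$, then $x_2=0$ and $tx_1=Xx_1=0$. So the first group has order at most $p$ by Lemma \ref{L:4.2} $(iii)$.
\end{proof}

\section{Existence of finite $p$-groups with a prescribed retract and boundedly many outer automorphisms}
We keep the notation of Section $4$. Our group will be $P\rtimes\Gamma$, where $P$ is a central quotient of the Heisenberg group over $R$. Such quotients were studied over finite fields by Lewis and Wilson \cite{LW}. Here we choose the center of $P$ to be a free $kT$-module, as in Section $3$.

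For $a\in A$, let $\res(a)\in k$ be the coefficient of $t^{n-1}$ in $a$. The form $\res(ab)$ on $A$ is nondegenerate, and hence so is the form $\res\det(x,y)$ on $A^2$. For $f\in\tilde A$ define an alternating form on $V$ by
\[
\omega_f(v,w)=\sum_{\tau\in T}\res\big(f(\tau)\det(v(\tau),w(\tau))\big).
\]
It is $K$-invariant, and $\omega_{\sigma f}(\sigma v,\sigma w)=\omega_f(v,w)$ for $\sigma\in T$. Let $\eps_\tau\in\tilde A$ be the characteristic function of $\{\tau\}$, so that $\sigma\eps_\tau=\eps_{\sigma\tau}$. Evaluation at $\tau$ maps $V$ onto $A^2$, so the radical of $\omega_{\eps_\tau}$ is $\{v\in V\mid v(\tau)=0\}$.

Let $J$ be the space of functions from $T$ to the $k$-span of $1,t,\dots,t^{q+1}$ in $A$. Fix a bijection $\nu:T\to\{2,\dots,q+1\}$ and define $\eta\in J$ by $\eta(\tau)=t^{\nu(\tau)}$. Let $L\le J$ be the $kT$-submodule generated by $\eps_1$, $t\eps_1$ and $\eta$, and put $L_\tau=k\eps_\tau+kt\eps_\tau$.

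\begin{lemma}\label{L:5.1}
\begin{itemize}
\item[$(i)$] $L$ is a free $kT$-module of rank $3$.
\item[$(ii)$] The map $f\mapsto\omega_f$ is injective on $J$.
\item[$(iii)$] For $f\in L$, the rank of $\omega_f$ is at most $2n$ if and only if $f$ lies in some $L_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
At each point of $T$, the values of the $q$ functions $\sigma\eta$ are $t^2,\dots,t^{q+1}$ in some order. This proves $(i)$. It also shows that an element of $L$ outside $\bigoplus_\tau L_\tau$ vanishes nowhere. Since $q>1$, the elements of $L$ that are nonzero at no more than one point are exactly those of $\bigcup_\tau L_\tau$.

Let $f\in J$ be nonzero at exactly $s$ points. Then $\omega_f$ factors through $(A^2)^s$, so its rank is at most $2sn$. Its restriction to $(t^c\tilde A)^2\subseteq V$ is an orthogonal sum indexed by $T$. A point at which $f$ has $t$-adic valuation $i\le q+1$ contributes $2(n-2c-i)$ to the rank of this restriction. So the rank of $\omega_f$ is at least $2s(n-2c-q-1)=s(n+1)$. This proves $(ii)$ and $(iii)$.
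\end{proof}

Let $B=L^*$, with the dual action of $T$ and the trivial action of $K$. It is a free $kT$-module of rank $3$. Define $\omega:V\times V\to B$ by $\omega(v,w)(f)=\omega_f(v,w)$. This map is alternating and $\Gamma$-equivariant. Its values span $B$ by Lemma \ref{L:5.1} $(ii)$, and its radical is zero because $L$ contains every $\eps_\tau$. Let $P$ be the set $V\times B$ with the product
\[
(v,b)(w,b')=\big(v+w,\ b+b'+\tfrac12\omega(v,w)\big).
\]
Then $P$ is a group of exponent $p$ with $P'=Z(P)=B$ and $P/B=V$, and its commutator map is $\omega$. The group $\Gamma$ acts on $P$ componentwise. We define
\[
G=P\rtimes\Gamma,\qquad C=P\rtimes K,\qquad y=(e_2,0)\in P.
\]
Thus $G=C\rtimes T$. Since $\Gamma$ is faithful on $V$ and $T$ is faithful on $B$, we have
\begin{equation}\label{eq:cent}
C_G(P)=B,\qquad C_G(B)=C.
\end{equation}
In particular, $Z(G)=B^T$ has order $p^3$. By Lemma \ref{L:4.3}, $C$ is generated by $y$, $u(1)$, $l(t)$ and $l(X)$.

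\begin{lemma}\label{L:5.2}
The subgroups $B$ and $C$ are characteristic in $G$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Aut(G)$ and $W=\alpha(P)$. Suppose that there is an element $x\in W\setminus C$. Then $x$ and its image in $T$ have order $p$. So $x$ permutes the $q$ summands $(t^cA)^2$ of $(t^c\tilde A)^2\subseteq V$ in orbits of length $p$. Hence $(t^c\tilde A)^2$ is a free $k\langle x\rangle$-module of dimension $2q(n-c)$, and
\[
\dim (x-1)^2V\ge\frac{p-2}{p}\cdot2q(n-c)>3q.
\]
On the other hand, $W$ is normal in $G$, so $[[P,x],x]\le W'$, and $|W'|=|B|=p^{3q}$. This is a contradiction.

Therefore $W\le C$. By \eqref{eq:cent} we get $B\le C_G(W)=\alpha(C_G(P))=\alpha(B)$. So $\alpha(B)=B$, and hence $\alpha(C)=C$.
\end{proof}

By Lemma \ref{L:5.2}, $\Aut(G)$ acts on $C/\Phi(C)$. Let $\A_1$ be the stabilizer of $y\Phi(C)$, and let $\A_2=\{\alpha\in\A_1\mid\alpha(P)=P\}$. Both subgroups contain $\Inn(G)$, because $T$ centralizes $y$.

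\begin{lemma}\label{L:5.3}
We have $|\Aut(G):\A_1|\le p^4$ and $|\A_1:\A_2|\le p^2$.
\end{lemma}

\begin{proof}
The first bound holds since $d(C)\le4$. For the second, write the elements of $G/B=V\rtimes\Gamma$ as pairs, with $(v,\gamma)(v',\gamma')=(v+\gamma v',\gamma\gamma')$. Let $\alpha\in\A_1$ and put $W=\alpha(P)/B$. We must show that there are at most $p^2$ possibilities for $W$.

By Lemma \ref{L:4.3} $(ii)$, $V$ is the normal closure of $yB$. So $W$ is abelian and is the normal closure of $\alpha(y)B\in C/B$. The map $(v,\gamma)\mapsto v+V_1$ induces a homomorphism from $C$ onto a group of order $p$. Hence the first component of $\alpha(y)B$ lies in $e_2+V_1$. After conjugating by an element of $K$, we see that $W$ is the normal closure of an element $(e_2,\gamma)$ with $\gamma\in K$.

This element commutes with its conjugate $(xe_2,x\gamma x^{-1})$ for every $x\in\Gamma$. Writing $\gamma-1=a=(a_{ij})$, we obtain
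\begin{equation}\label{eq:5.3.1}
axe_2=xax^{-1}e_2\qquad(x\in\Gamma).
\end{equation}
For $x=u(1)$ this reads
\[
a_{11}+a_{12}=a_{12}-a_{11}+a_{22}-a_{21},\qquad a_{21}+a_{22}=a_{22}-a_{21}.
\]
So $a_{21}=0$ and $a_{11}=\frac12a_{22}$. Taking $x=l(t)$ and $x=h(1+t)$ in \eqref{eq:5.3.1} and comparing second coordinates gives $ta_{12}=0$ and $ta_{22}=0$. Taking $x\in T$ shows that $a_{12}$ and $a_{22}$ are constant functions. Thus both lie in $kt^{n-1}$, and there are at most $p^2$ possibilities for $\gamma$.
\end{proof}

Each $\alpha\in\A_2$ induces a $k$-linear automorphism $g$ of $V$, an automorphism $\varphi$ of $T=G/C$, and an automorphism of $B$. Let $\alpha_L$ be the contragredient automorphism of $L=B^*$. Since $\alpha$ respects commutators and conjugation,
\begin{equation}\label{eq:iso}
\omega_{\alpha_L(f)}(gv,gw)=\omega_f(v,w),\qquad \alpha_L(\sigma f)=\varphi(\sigma)\alpha_L(f)
\end{equation}
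for all $f\in L$, $v,w\in V$ and $\sigma\in T$. Let $\A_3$ consist of those $\alpha\in\A_2$ for which $\alpha_L$ fixes $\eps_1$ and $t\eps_1$.

\begin{lemma}\label{L:5.4}
\begin{itemize}
\item[$(i)$] $|\A_2:\A_3\Inn(G)|\le p^4$.
\item[$(ii)$] Every $\alpha\in\A_3$ acts on $V$ as an element of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] By \eqref{eq:iso} and Lemma \ref{L:5.1} $(iii)$, $\A_2$ preserves $\bigcup_\tau L_\tau$. The sum of the $L_\tau$ is direct, so a subspace contained in their union lies in one of them. Hence $\A_2$ permutes the $L_\tau$. The $\A_2$-orbit of the pair $(\eps_1,t\eps_1)$ therefore consists of ordered bases of these planes, and has at most $q|\GL_2(k)|<qp^4$ elements. Its $\Inn(G)$-orbit has exactly $q$ elements. This proves $(i)$.

\item[$(ii)$] By \eqref{eq:iso}, we have $\alpha_L(\eps_\tau)=\eps_{\varphi(\tau)}$ and $\alpha_L(t\eps_\tau)=t\eps_{\varphi(\tau)}$ for all $\tau\in T$. In particular, $g$ maps the radical of $\omega_{\eps_\tau}$ onto that of $\omega_{\eps_{\varphi(\tau)}}$. So there are $k$-linear bijections $g_\tau:A^2\to A^2$ with
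\begin{equation}\label{eq:5.4.1}
(gv)(\varphi(\tau))=g_\tau(v(\tau))\qquad(v\in V).
\end{equation}
Each $g_\tau$ preserves both $\res\det(x,x')$ and $\res(t\det(x,x'))$. Hence
\[
\res\det(g_\tau(tx),g_\tau x')=\res(t\det(x,x'))=\res\det(tg_\tau x,g_\tau x')
\]
for all $x,x'\in A^2$. By nondegeneracy $g_\tau$ commutes with $t$, so it is $A$-linear. Now $\res((\det g_\tau-1)a)=0$ for all $a\in A$, and so $g_\tau\in\SL_2(A)$.

It follows from \eqref{eq:5.4.1} that $\omega_{\eta\circ\varphi^{-1}}(gv,gw)=\omega_\eta(v,w)$. By \eqref{eq:iso} and Lemma \ref{L:5.1} $(ii)$, $\eta\circ\varphi^{-1}=\alpha_L(\eta)$ lies in $L$. Its values are divisible by $t^2$, so it is a linear combination of the functions $\sigma\eta$. These functions have linearly independent values at $1$, and $(\eta\circ\varphi^{-1})(1)=\eta(1)$. Hence $\eta\circ\varphi^{-1}=\eta$. As $\eta$ is injective, $\varphi$ is the identity.

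Now \eqref{eq:5.4.1} says that $g$ is multiplication by the matrix $(g_\tau)_{\tau\in T}\in\SL_2(\tilde A)$. Its columns $ge_1$ and $ge_2$ lie in $V$, so $g\in\SL_2(R)$. Since $\alpha$ preserves $C$, the map $g$ preserves $[V,K]=V_1$, and so $ge_1\in V_1$. Since $\alpha\in\A_1$, we have $ge_2\in e_2+V_1$. Together with $\det g=1$, this shows that $g\in K$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:5.5}
Let $p$ be an odd prime and let $T$ be a nontrivial finite $p$-group. Then there is a finite $p$-group $G=C\rtimes T$ with $d(C)\le4$, $|Z(G)|=p^3$ and $|\Out(G)|\le p^{46}$.
\end{theorem}

\begin{proof}
Let $G$ be the group constructed above. Only the last assertion remains to be proved. Let $\A_4$ be the group of automorphisms of $G$ that preserve $P$ and act trivially on $V=P/B$. By Lemma \ref{L:5.4} $(ii)$, $\A_3\le\A_4\Inn(G)$. So Lemmas \ref{L:5.3} and \ref{L:5.4} $(i)$ give
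\begin{equation}\label{eq:5.5.1}
|\Aut(G):\A_4\Inn(G)|\le p^4p^2p^4=p^{10}.
\end{equation}

An element of $\A_4$ acts trivially on $B=P'$. It also acts trivially on $G/P=\Gamma$, because $\Gamma$ is faithful on $V$. Applying Proposition \ref{P:2.1} to $G/B$, we obtain a homomorphism $\A_4\to H^1(\Gamma,V)$. After composition with conjugation by an element of $P$, an element of its kernel fixes both $G/B$ and $B$ elementwise. A second application of Proposition \ref{P:2.1} yields
\[
|\A_4\Inn(G):\Inn(G)|\le|H^1(\Gamma,V)|\,|H^1(G/B,B)|.
\]
The first factor is at most $p^{24}$ by Proposition \ref{P:4.5}. The module $B$ is free of rank $3$ over $kT$, and $C$ acts trivially on it. So Lemma \ref{L:2.2} gives $H^1(G/B,B)\cong\Hom(C/B,k^3)$, which has order at most $p^{12}$. Together with \eqref{eq:5.5.1}, this gives $|\Out(G)|\le p^{10+24+12}=p^{46}$.
\end{proof}

\begin{corollary}\label{cr:5.6}
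Let $p$ be an odd prime. There is a sequence of finite $p$-groups, all with the same outer automorphism group, along which the number of generators, the derived length, the class, the coclass and the exponent all tend to infinity.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:5.5} to the direct product $T_i$ of one group from each isomorphism class of groups of order $p^i$. None of the five invariants increases on passing to a quotient, so all of them tend to infinity with $i$. There are only finitely many groups of order at most $p^{46}$, so a subsequence has the required property.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A10} A. Abdollahi, \emph{Powerful $p$-groups have noninner automorphisms of order $p$ and some cohomology}, J. Algebra \textbf{323} (2010), 779--789.
\bibitem{A11} A. Abdollahi, \emph{Cohomologically trivial modules over finite groups of prime power order}, J. Algebra \textbf{342} (2011), 154--160.
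\bibitem{Br} K. S. Brown, \emph{Cohomology of Groups}, Springer, 1982.
\bibitem{BK} R. M. Bryant and L. G. Kov\'acs, \emph{Lie representations and groups of prime power order}, J. London Math. Soc. (2) \textbf{17} (1978), 415--421.
\bibitem{Ca} R. Camina, \emph{Subgroups of the Nottingham group}, J. Algebra \textbf{196} (1997), 101--113.
\bibitem{DS} M. Deaconescu and G. Silberberg, \emph{Noninner automorphisms of order $p$ of finite $p$-groups}, J. Algebra \textbf{250} (2002), 283--287.
\bibitem{EN} J. A. Eagon and D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.
\bibitem{GOR} Y. Gan, B. Omirov and J. Ruan, \emph{Lie algebras with only inner derivations and applications to finite $p$-groups}, arXiv:2605.04602.
\bibitem{Ga} W. Gasch\"utz, \emph{Nichtabelsche $p$-Gruppen besitzen \"aussere $p$-Automorphismen}, J. Algebra \textbf{4} (1966), 1--2.
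\bibitem{Gh} S. M. Ghoraishi, \emph{On noninner automorphisms of finite $p$-groups that fix the Frattini subgroup elementwise}, J. Algebra Appl. \textbf{17} (2018).
\bibitem{GJ} J. Gonz\'alez-S\'anchez and A. Jaikin-Zapirain, \emph{Finite $p$-groups with small automorphism group}, Forum Math. Sigma \textbf{3} (2015), e7.
\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem{Ki} M. Y. K{\i}zmaz, \emph{Berkovich's conjecture on noninner automorphisms of order $p$}, arXiv:2611.29482.
\bibitem{Ko} P. Komma, \emph{Non-inner automorphisms of order $p$ in finite $p$-groups of coclass $4$ and $5$}, arXiv:2109.00335.
\bibitem{Ku} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.
\bibitem{LW} M. L. Lewis and J. B. Wilson, \emph{Isomorphism in expanding families of indistinguishable groups}, Groups Complex. Cryptol. \textbf{4} (2012), 73--110.
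\bibitem{Li} H. Liebeck, \emph{Outer automorphisms in nilpotent $p$-groups of class $2$}, J. London Math. Soc. \textbf{40} (1965), 268--275.
\bibitem{Sc} P. Schmid, \emph{A cohomological property of regular $p$-groups}, Math. Z. \textbf{175} (1980), 1--3.
\end{thebibliography}

\end{document}
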